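\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\sym}{\mathfrak S_n}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dN}{d_{\mathcal N}}

\title{Lognormal laws for the Bruhat orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limiting distribution of the number of elements below a uniformly random permutation in both Bruhat orders. In the weak order, the logarithm of this number is asymptotically normal with variance of order $n$. This follows from a central limit theorem for the number of linear extensions of a random sample from an arbitrary poset, which also covers random $d$-dimensional orders for every $d\ge2$. In the strong order, the logarithm is $\log n!-\kappa\log^2n-\beta\log n$ plus an asymptotically normal term of order $\log n$, where $\kappa$ is strictly larger than the persistence exponent of the Brownian sheet. For the weak order we use mass transport in Stanley's chain polytope. For the strong order we decompose the logarithm into a sum of local terms.
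\end{abstract}

\maketitle

\section{Introduction}

The symmetric group $\sym$ carries two classical partial orders, and in each of them the set of elements below a permutation $w$ has a meaning of its own. In the strong Bruhat order $\preceq_B$, this set indexes the cells of the Schubert variety of $w$, so its size is the sum of the Betti numbers of that variety. In the weak order $\preceq_W$, it is the set of linear extensions of a two-dimensional poset, and every two-dimensional poset arises in this way \cite{BB05,BW91}.

Product formulas for these sizes are known for special permutations. In general they are hard to find, and in the weak order their computation is $\#P$-complete \cite{DP20}. It is therefore natural to ask how they behave for a typical permutation.

\subsection{Comparability with a given permutation}
For $w\in\sym$ let
\[
\mathcal W(w)=\#\{\pi\in\sym:\pi\preceq_W w\},\qquad
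\mathcal B(w)=\#\{\pi\in\sym:\pi\preceq_B w\}.
\]
The comparability probabilities studied in \cite{HP08,BCHHLM26,CM26} are the means of $\mathcal W/n!$ and $\mathcal B/n!$. We find the limit laws of both statistics. For a nonconstant random variable $Y$, write $\sd Y$ for its standard deviation and $\dN(Y)$ for the Wasserstein distance between $(Y-\E Y)/\sd Y$ and a standard normal variable.

\begin{theorem}\label{thm:weak}
For uniform $w\in\sym$, as $n\to\infty$,
\[
\Var\log\mathcal W(w)=\Theta(n)\qquad\text{and}\qquad \dN(\log\mathcal W(w))=O(n^{-1/40}).
\]
\end{theorem}

This is a case of a theorem about all posets. Let $\Omega$ be a standard probability space with a measurable strict partial order $\prec$, and let $X_1,\dots,X_n$ be independent samples from it. Let $P_n$ be the poset on $[n]$ in which $i$ lies below $j$ when $X_i\prec X_j$, and let $e(P_n)$ be its number of linear extensions. The cube $[0,1]^d$ with the coordinatewise order gives Winkler's \emph{random $d$-dimensional order} \cite{W85}.

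\begin{theorem}\label{thm:poset}
\textup{(a)} There is an absolute constant $C$ such that, for every $\Omega$ and $n$ for which $e(P_n)$ is nonconstant,
\[
\dN(\log e(P_n))\le \frac{C\,n^{39/40}}{\Var\log e(P_n)}.
\]
\textup{(b)} For the random $d$-dimensional order with $d\ge2$ fixed, $\Var\log e(P_n)=\Theta(n)$. In particular, $\log e(P_n)$ is asymptotically normal.
\end{theorem}

The main input is deterministic. In any poset, deleting a small fraction of the elements leaves the ratio $e(P-i)/e(P)$ almost unchanged for almost all other elements $i$. This takes the place of a spatial mixing estimate in Stein's method.

In the strong order the fluctuations are much smaller, and we can also identify the centering.

\begin{theorem}\label{thm:strong}
There are constants $\kappa,\sigma>0$ and $\beta\in\R$ such that, for uniform $w\in\sym$,
\[
\frac{\log(\mathcal B(w)/n!)+\kappa\log^2n+\beta\log n}{\sigma\log n}
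\]
converges in distribution to a standard normal variable. Moreover $\kappa>\psi$, where $\psi$ is the persistence exponent of the Brownian sheet.
\end{theorem}

The proof works in logarithmic coordinates on the permutation matrix. We show that, up to a controlled error, the inequalities defining $\pi\preceq_Bw$ on the two sides of a strip are conditionally independent given those inside it. Hence $\log\mathcal B(w)$ is close to a sum of local functions of $w$. The interior terms are functionals of a Gaussian field and determine $\kappa$ and $\sigma$. The boundary terms are functionals of a Poisson process and affect only $\beta$.

Hammett and Pittel \cite{HP08} gave bounds for both means. Boretsky, Cornejo, Hodges, Horn, Lesnevich and McAllister \cite{BCHHLM26} showed that $\log\E\mathcal W\sim\frac12n\log n$ and that $\E\mathcal B/n!$ decays subexponentially. Elvey Price and Park \cite{EP26} proved that $\log\E\mathcal W$ has a linear second term. Christo and Michelen \cite{CM26} treated strong comparability as a persistence problem, a viewpoint that we adopt. They proved that $\E\mathcal B/n!=\exp(-\Theta(\log^2n))$ and conjectured that the constant is $\psi$.

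Less was known about the distributions. Brightwell \cite{B92} determined $e(P_n)$ up to exponential factors for random $d$-dimensional orders and showed that its logarithm is concentrated. Alon, Bollob\'as, Brightwell and Janson \cite{ABBJ94} proved a lognormal law for random graph orders, using a decomposition into independent pieces that $d$-dimensional orders do not have. The inequality $\kappa>\psi$ is a two-parameter counterpart of a result of Mallein and Mi\l o\'s \cite{MM15} on Brownian motion above a random wall. We know of no earlier limit law for $\mathcal W$ or $\mathcal B$.

Since both variances diverge, our theorems imply that neither mean is typical: in each order, almost all intervals have their top element in a set of $o(n!)$ permutations. We do not obtain closed forms for $\kappa,\beta,\sigma$, and we do not prove that $n^{-1}\Var\log\mathcal W$ converges.

\subsection{Organization}
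Section~\ref{sec:background} states the results we quote and introduces the poset polytopes. Section~\ref{sec:weak} proves Theorems~\ref{thm:weak} and~\ref{thm:poset}. Section~\ref{sec:strong}, which is independent of Section~\ref{sec:weak}, proves Theorem~\ref{thm:strong}.

\section{Background}\label{sec:background}

The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Analytic tools}
Let $X=(X_1,\dots,X_n)$ have independent coordinates, and let $X'$ be an independent copy. For $A\subseteq[n]$, obtain $X^A$ from $X$ by replacing $X_j$ with $X_j'$ for $j\in A$. Given a bounded function $f$, put
\[
\Delta_j(A)=f(X^A)-f(X^{A\cup\{j\}})\quad(j\notin A),\qquad
\Theta_A=\sum_{j\notin A}\Delta_j(\emptyset)\Delta_j(A).
\]

\begin{theorem}[Chatterjee {\cite[Theorem 2.2]{C08}}]\label{thm:stein}
Let $s=\sd f(X)>0$ and $\Theta=\frac12\sum_{A\subsetneq[n]}\Theta_A\big/\bigl(\binom n{|A|}(n-|A|)\bigr)$. Then
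\[
\dN(f(X))\le \frac{\sd\Theta}{s^2}+\frac1{2s^3}\sum_j\E|\Delta_j(\emptyset)|^3 .
\]
\end{theorem}

We use two further approximation results. A sum $S$ of $N$ variables, each bounded by $A$ and having a dependency graph of bounded degree, is asymptotically normal if $NA^3/(\sd S)^3\to0$ \cite{J88}. If indicators $I_\alpha$ have means $p_\alpha$, and $(I_\gamma^\alpha)_\gamma$ has the law of $(I_\gamma)_\gamma$ given $I_\alpha=1$, then the total variation distance between $(I_\alpha)_\alpha$ and independent Poisson variables with the same means is at most
\begin{equation}\label{eq:chen}
\sum_\alpha p_\alpha\Bigl(p_\alpha+\sum_{\gamma\ne\alpha}\E|I^\alpha_\gamma-I_\gamma|\Bigr)
\end{equation}
for any coupling \cite[Chapter 10]{BHJ92}.

Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem). If a Gaussian measure with covariance at most $tI$ is reweighted by a log-concave function, then every $1$-Lipschitz function has variance at most $t$ (the Brascamp--Lieb inequality). Both are in \cite{BL76}.

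\begin{lemma}\label{lem:lc}
\textup{(a)} Let $Y\ge0$ have a nonincreasing log-concave density $f$, and let $r=f(0)$. Then $\Prob(Y>u)\le f(u)/r$ and $1-ru\le\Prob(Y>u)\le e^{-ru}$. In particular $\E Y\ge1/(2r)$ and $\E Y^2\le2/r^2$.

\textup{(b)} Let $g$ be concave and positive on the interior of a convex body. Under the uniform measure, $\E g^4\le C(\E g)^4$ and $\Prob(g\le\tau\,\E g)\le C\tau$ for $\tau>0$.
\end{lemma}

\begin{proof}
For (a), the hazard rate $f(u)/\Prob(Y>u)$ is nondecreasing, and $f\le r$. For (b), the function $u\mapsto\Prob(g>u)$ is log-concave and equals $1$ at $0$. If $m$ is a median of $g$, it follows that $\Prob(g<\tau m)\le\tau$ for $\tau\le1$ and $\Prob(g>\tau m)\le2^{-\tau}$ for $\tau\ge1$.
\end{proof}

The \emph{Ornstein--Uhlenbeck sheet} is the centered Gaussian field $U$ on $\R^2$ with covariance $e^{-(|s-s'|+|t-t'|)/2}$. On a square of side $r\ge1$, the constant function $1$ agrees with a Cameron--Martin function of norm at most $Cr$. By Slepian's inequality, events requiring $U$ to stay above given functions are positively correlated.

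\begin{theorem}[Molchan {\cite[Theorems 1 and 5]{M21}}]\label{thm:molchan}
There is $\psi\in(0,\infty)$ such that the Brownian sheet stays below $1$ on $[0,r]^2$ with probability $\exp(-(\psi+o(1))\log^2r)$, and
$\Prob(U\ge0\text{ on }[0,r]^2)=\exp(-(\psi/2+o(1))r^2)$.
\end{theorem}

\begin{theorem}[Tusn\'ady; see \cite{CL98}]\label{thm:tusnady}
Let $N(x,y)$ count how many of $n$ independent uniform points of $[0,1]^2$ lie in $[0,x]\times[0,y]$. There is a coupling with a centered Gaussian field $D$ of covariance $(x\wedge x')(y\wedge y')-xx'yy'$ such that, for all $u>0$,
\[
\Prob\Bigl(\sup_{x,y}|N(x,y)-nxy-\sqrt nD(x,y)|>(C\log n+u)\log n\Bigr)\le Ce^{-cu}.
\]
\end{theorem}

\subsection{Bruhat orders}
The \emph{height function} of $\pi\in\sym$ is $H_\pi(a,b)=\#\{i\le a:\pi(i)\le b\}$. One has $\pi\preceq_Bw$ if and only if $H_\pi\ge H_w$ everywhere \cite[Theorem 2.1.5]{BB05}.

\begin{theorem}[Johnson--Leader--Long \cite{JLL20}]\label{thm:jll}
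Under the uniform measure on $\sym$, any two down-sets of the strong order are positively correlated.
\end{theorem}

The \emph{permutation poset} $P(w)$ on $[n]$ has $i$ below $j$ when $i<j$ and $w(i)<w(j)$. One has $\mathcal W(w)=e(P(w^{-1}))$ \cite{BW91}. For uniform $w$ this poset is, up to isomorphism, the random two-dimensional order. Thus Theorem~\ref{thm:weak} follows from Theorem~\ref{thm:poset}.

\subsection{Poset polytopes}
Let $P$ be a poset with $n$ elements. Its \emph{order polytope} $O(P)$ is the set of order-preserving maps $P\to[0,1]$. Its \emph{chain polytope} $K(P)$ is the set of $t\in[0,\infty)^P$ whose sum along every chain is at most $1$. Both have volume $v(P)=e(P)/n!$ \cite{S86}.

A \emph{convex corner} is a convex body $K\subset[0,\infty)^n$ that is closed under decreasing coordinates within the orthant. If $t$ is uniform in $K$, then $t_i$ has a nonincreasing log-concave density, and this remains true after conditioning on other coordinates. Let $r_i(K)$ be the density of $t_i$ at $0$. For the chain polytope,
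\[
r_i(P):=r_i(K(P))=\frac{v(P-i)}{v(P)}=\frac{n\,e(P-i)}{e(P)}\in[1,n].
\]
We write $\rho_i(P)=\log r_i(P)$.

\section{The weak order}\label{sec:weak}

We first show that the numbers $\rho_i$ are stable under deletions. We then deduce the two parts of Theorem~\ref{thm:poset} in turn.

\subsection{Stability via the Knothe map}
The use of the Knothe map in the next proof follows work on unconditional convex bodies by Eldan and Klartag \cite{EK14} and by Cordero-Erausquin and Gozlan \cite{CG17}.

\begin{lemma}\label{lem:knothe}
Let $K'\subseteq K$ be convex corners with $\vol K\le e^D\vol K'$, and let $0<\delta\le1$. Then $|\log r_i(K')-\log r_i(K)|\le\delta$ for all but at most $CD\delta^{-6}$ indices $i$.
\end{lemma}

\begin{proof}
Let $t$ be uniform in $K$, and let $\Phi:K\to K'$ be the Knothe map \cite{K57}. Thus $\Phi_i$ depends only on $t_1,\dots,t_i$. As a function of $t_i$, it is the increasing map that carries the conditional law of $t_i$ to the corresponding conditional law in $K'$. The point $\Phi(t)$ is uniform in $K'$, and the derivatives $\lambda_i=\partial_i\Phi_i>0$ have product $\vol K'/\vol K$.

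For $0<s<1$, the triangular map $(1-s)\,\mathrm{id}+s\Phi$ sends $K$ injectively into $K$, so its Jacobian has mean at most $1$. Jensen's inequality gives $\sum_i\E\log(1+s(\lambda_i-1))\le0$. Dividing by $s$ and letting $s\downarrow0$, we get $\sum_i\E(\lambda_i-1)\le0$ by monotone convergence. Hence the nonnegative variables $\phi_i=\lambda_i-1-\log\lambda_i$ satisfy
\begin{equation}\label{eq:entropy}
\sum_i\E\phi_i\le D.
\end{equation}

Fix $i$ with $\varepsilon=\E\phi_i\le1$, and put $r=r_i(K)$. Let $\E'$ denote expectation given $t_1,\dots,t_{i-1}$, and let $f$ be the conditional density of $t_i$. Both bodies are corners, so $\Phi_i=0$ when $t_i=0$. Therefore $|\Phi_i-t_i|\le\int_0^{t_i}|\lambda_i-1|$. By Lemma~\ref{lem:lc}(a) and the bound $|\lambda_i-1|\le C(\sqrt{\phi_i}+\phi_i)$,
\[
\E'|\Phi_i-t_i|\le\frac{\E'|\lambda_i-1|}{f(0)}\le C\,(\E't_i)\bigl(\sqrt{\E'\phi_i}+\E'\phi_i\bigr).
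\]
The event $\E'\phi_i>1$ has probability at most $\varepsilon$. On its complement we use Cauchy--Schwarz and $\E t_i^2\le2/r^2$. This gives
\[
\E\min(1,r|\Phi_i-t_i|)\le C\sqrt\varepsilon.
\]

Put $\tau=\varepsilon^{1/6}$ and $q=r_i(K')/r$. By the last display, $\E(\tau-rt_i)_+$ and $\E(\tau-r\Phi_i)_+$ differ by $O(\tau^3)$. By Lemma~\ref{lem:lc}(a), the first is $\tau^2/2+O(\tau^3)$, and the second lies between $\min(q,2)\tau^2/2-C\tau^3$ and $q\tau^2/2$. So $|\log q|\le C\varepsilon^{1/6}$ whenever $\varepsilon\le c$. Now apply \eqref{eq:entropy}.
\end{proof}

\begin{corollary}\label{cor:delete}
Let $P$ have $N$ elements, let $B\subsetneq P$ have $k\ge1$ elements, and let $4/N\le\delta\le1$. Then $|\rho_i(P)-\rho_i(P-B)|\le\delta$ for all but at most $Ck\delta^{-6}\log N$ elements $i\notin B$.
\end{corollary}

\begin{proof}
The corner $K'=(1-1/N)K(P-B)\times[0,N^{-2}]^B$ is contained in $K(P)$. Since $v(P-B)\ge v(P)$, its volume is at least $e^{-1}N^{-2k}v(P)$. Also $r_i(K')=r_i(P-B)/(1-1/N)$ for $i\notin B$. Apply Lemma~\ref{lem:knothe} with $\delta/2$.
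\end{proof}

\subsection{Normal approximation}

\begin{proof}[Proof of Theorem~\ref{thm:poset}\textup{(a)}]
We apply Theorem~\ref{thm:stein} to $f(X)=\log e(P_n)$. Since $\dN\le2$, we may assume that $n$ is large and $s^2\ge n^{39/40}$. We have $|\Delta_j(A)|\le\log n$, so the third-moment term is within the claimed bound. The coefficients of the $\Theta_A$ in $\Theta$ sum to $O(\log n)$. It therefore suffices to prove, uniformly in $A$, that
\begin{equation}\label{eq:goal}
\sd\Theta_A\le Cn^{31/32}\log^4n.
\end{equation}

Index the $2n$ samples $X_j,X_j'$ by symbols $j,j'$, and identify each set of indices with the poset it induces. Let $S_A$ be the index set of $X^A$. Then
\[
\Delta_j(A)=\rho_{j'}(S_{A\cup\{j\}})-\rho_j(S_A).
\]
Here every $j$ involves a different poset, whereas Corollary~\ref{cor:delete} concerns most elements of a single poset. So we group the indices. Put $m=n^{3/4}$ and $\delta=n^{-1/32}$, and split $[n]$ into blocks of size between $m$ and $2m$. For a block $J$ and $j\in J\setminus A$, define
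\[
S_{A,J}=S_A\cup J\cup J',\qquad
\widetilde\Delta_j(A)=\rho_{j'}(S_{A,J})-\rho_j(S_{A,J}),\qquad
\widetilde\Theta_A=\sum_{j\notin A}\widetilde\Delta_j(\emptyset)\widetilde\Delta_j(A).
\]

Let $S$ be $S_A$ or $S_{A\cup\{j\}}$. It is obtained from $S_{A,J}$ by deleting $|J|$ elements, and the variables $\rho_i(S_{A,J})-\rho_i(S)$ for $i\in S$ are identically distributed. By Corollary~\ref{cor:delete}, each has second moment at most
\[
\delta^2+C\frac mn\,\delta^{-6}\log^3n\le C\delta^2\log^3n.
\]
Hence $\|\Theta_A-\widetilde\Theta_A\|_2\le Cn\delta\log^3n$.

Now change at most $k=\sqrt n\log n$ of the $2n$ samples arbitrarily. For each block $J$, compare the old and new versions of $S_{A,J}$ with the poset obtained by deleting the changed indices, and do the same for $S_{\emptyset,J}$. By Corollary~\ref{cor:delete}, both $\widetilde\Delta_j(A)$ and $\widetilde\Delta_j(\emptyset)$ change by at most $4\delta$ for all but $Ck\delta^{-6}\log n$ indices $j\in J$. So $\widetilde\Theta_A$ changes by at most
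\[
C\Bigl(n\delta+\frac nm\,k\delta^{-6}\Bigr)\log^3n\le Cn\delta\log^4n.
\]

Consider the two sets on which $\widetilde\Theta_A$ is at most, and at least, a fixed median. Each has probability at least $1/2$. By the bounded differences inequality \cite{M89}, with probability $1-O(n^{-10})$ the sample is within Hamming distance $k$ of both. As $|\widetilde\Theta_A|\le Cn\log^2n$, it follows that $\sd\widetilde\Theta_A\le Cn\delta\log^4n$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{The variance of a random \texorpdfstring{$d$}{d}-dimensional order}
In this subsection constants may depend on $d$.

\begin{lemma}\label{lem:moment}
For the random $d$-dimensional order, $\E\bigl(\rho_1(P_n)-\frac1d\log n\bigr)^2\le C$.
\end{lemma}

\begin{proof}
The centroid of $K(P)$ lies in $K(P)$, so Lemma~\ref{lem:lc}(a) gives $\sum1/r_i\le2$ along any chain. The indicator vector of an antichain $A$ also lies in $K(P)$. The pyramids with this apex over the facets $\{t_i=0\}$, $i\in A$, have disjoint interiors and volumes $v(P-i)/n$. Hence $\sum_{i\in A}r_i\le n$, which is an inequality of Edelman, Hibi and Stanley \cite{EHS89}.

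By the theorems of Dilworth and Mirsky, $\sum_i1/r_i$ is at most twice the width of $P$, and $\sum_ir_i$ is at most $n$ times its height. The expected width and height of $P_n$ are $O(n^{1-1/d})$ and $O(n^{1/d})$ \cite{W85,B92}. By symmetry, both $r_1n^{-1/d}$ and its reciprocal have bounded mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}\textup{(b)}]
Since $\log v(P_n)+\rho_i(P_n)$ does not depend on $X_i$, the upper bound follows from Lemma~\ref{lem:moment} and the Efron--Stein inequality.

For the lower bound we show that two nearby points contribute more when they are incomparable than when they are comparable. Let $\delta=\varepsilon n^{-1/d}$, with $\varepsilon>0$ a small constant. Take $x$ uniform in $[0,1]^d$ and $\xi$ uniform in $[0,\delta]^d$, and let $\xi'$ be $\xi$ with its first coordinate negated. Put $y=x+\xi$ and $y'=x+\xi'$ modulo $1$. Let $Q$ be the poset of $n-2$ further independent points, and set
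\[
Z=\log v(Q+x+y')-\log v(Q+x+y).
\]
We claim that $\E Z\ge1/8$ if $\varepsilon$ is small and $n$ is large. Since $|Z|\le\log n$ and reduction modulo $1$ is needed with probability $O(\delta)$, we may ignore that case. Then $x\prec y$, while $x$ and $y'$ are incomparable.

Let $h$ be uniform in $O(Q)$. For $z\in\R^d$, let $h^-(z)$ be the largest value of $h$ below $z$, or $0$ if there is none. Let $h^+(z)$ be the smallest value above $z$, or $1$ if there is none. The gap $g(z)=h^+(z)-h^-(z)$ is concave in $h$, and its mean is $a(z)=\E_hg(z)=v(Q+z)/v(Q)$. By Lemma~\ref{lem:moment}, $\log(n^{1/d}a(z))$ is bounded in $L^2$ for $z=x,y,y'$, uniformly in $n$ and $\varepsilon$.

Let $\eta$ be the sum of the increments of $h^-$ and $h^+$ from $x-\delta\mathbf 1$ to $x+\delta\mathbf 1$. These functions are nondecreasing with values in $[0,1]$, so averaging over $x$ gives $\E\eta\le C\delta$. Let $A$ and $A'$ be the areas of the fibers over $h$ of $O(Q+x+y)$ and $O(Q+x+y')$. Then $Z=\log(\E_hA'/\E_hA)$, and
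\[
A'=g(x)g(y')\ge g(x)(g(x)-\eta),\qquad A\le\tfrac12(g(x)+\eta)^2,\qquad A\le g(x)g(y).
\]
Thus $A\le0.7A'$ on the event $G=\{\eta\le g(x)/10\}$. By the Brunn--Minkowski inequality, $\sqrt A$ is concave in $h$. Lemma~\ref{lem:lc}(b), with the Cauchy--Schwarz and Markov inequalities, gives for every $\tau>0$
\[
\E_h[A\,1_{G^c}]\le C\,\Prob_h(G^c)^{1/2}\,\E_hA,\qquad
\Prob_h(G^c)\le C\tau+\frac{10\,\E_h\eta}{\tau a(x)}.
\]
As $\varepsilon\to0$, the ratio $\E_h\eta/a(x)$ tends to $0$ in probability, uniformly in $n$. So $\Prob(Z\ge1/4)\to1$. Lemma~\ref{lem:lc}(b) also gives $\E_hA'\ge c\,a(x)a(y')$ and $\E_hA\le Ca(x)a(y)$, so the negative part of $Z$ is bounded in $L^2$. The claim follows.

Finally, write the Hoeffding decomposition
\[
\E[\log e(P_n)\mid X_1,X_2]=f_0+f_1(X_1)+f_1(X_2)+f_2(X_1,X_2).
\]
Both $y$ and $y'$ are uniform, so $\E Z=\E f_2(x,y')-\E f_2(x,y)$. The densities of $(x,y)$ and $(x,y')$ have $L^2$ norm $\delta^{-d/2}$, so $1/8\le2\delta^{-d/2}\|f_2\|_2$. By orthogonality of the Hoeffding components, $\Var\log e(P_n)\ge\binom n2\|f_2\|_2^2\ge cn$.
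\end{proof}

\section{The strong order}\label{sec:strong}

Put $L=\log n$ and $T=(\log L)^2$. We call a quantity \emph{small} if it is $O(e^{-cT})$, and \emph{negligible} if it is $O(\exp(-e^{cT}))$. Small quantities remain small when multiplied by a power of $L$. Negligible ones remain negligible when multiplied by $e^{L^3}$.

A \emph{site} is a pair $(a,b)\in[n-1]^2$, with column $a$ and row $b$. We place it in the plane at
\[
(s,t)=\Bigl(\log\frac a{n-a},\ \log\frac b{n-b}\Bigr),\qquad\text{and put}\qquad
d=\frac{a(n-a)b(n-b)}{n^3}\asymp e^{L-|s|-|t|},\qquad
\widehat H_\pi=\frac{H_\pi-ab/n}{\sqrt d}.
\]
A subset of the plane is \emph{deep} if $|s|+|t|\le L-10T$ on it. Let $\mathcal D=\{|s|+|t|\le L+T\}$.

A site divides the permutation matrix into four rectangles. We call the smallest one its \emph{corner rectangle}, and the number of points of $\pi$ in it the \emph{corner count}. The centered corner count is $\pm(H_\pi-ab/n)$, with a sign that depends only on the quadrant of $(s,t)$.

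For fixed $w$, uniform $\pi$ and $R\subseteq\R^2$, define
\[
F(R)=\log\Prob_\pi(H_\pi\ge H_w\text{ at every site in }R).
\]
Thus $F(\R^2)=\log(\mathcal B(w)/n!)$.

\subsection{Gaussian approximation and the cost of a constraint}

\begin{lemma}\label{lem:couple}
A uniform $\pi$ can be coupled with an Ornstein--Uhlenbeck sheet $U$ so that, except with negligible probability, $|\widehat H_\pi-U|\le e^{-T}$ at all deep sites, while $|U(p)|\le e^{T/100}$ and $|U(p)-U(q)|\le e^{T/100}|p-q|^{1/3}$ on $[-2L,2L]^2$.
\end{lemma}

\begin{proof}
The last two bounds are standard Gaussian estimates. Let $\pi$ be the pattern of the points in Theorem~\ref{thm:tusnady}, and put $\alpha=N-nxy$. If $x$ is the $a$th smallest abscissa and $y$ the $b$th smallest ordinate, then
\[
H_\pi(a,b)-ab/n=\alpha(x,y)-y\alpha(x,1)-x\alpha(1,y)-\alpha(x,1)\alpha(1,y)/n.
\]
Except with negligible probability, the last term is at most $e^{2T}$ in size, and replacing $\alpha$ by $\sqrt nD$ in the others costs $O(e^T)$. Comparing covariances shows that the result is
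\[
\sqrt{nx(1-x)y(1-y)}\;U\Bigl(\log\frac x{1-x},\log\frac y{1-y}\Bigr)
\]
for an Ornstein--Uhlenbeck sheet $U$. At a deep site, each of $a,n-a,b,n-b,d$ is at least $ce^{10T}$. By Chernoff's bound, except with negligible probability the argument of $U$ is within $e^{-4T}$ of $(s,t)$ for all such sites. The lemma follows.
\end{proof}

Errors of this size can be absorbed by a shift. Let $\Psi$ be a $[0,1]$-valued function of $U$ restricted to $[-2L,2L]^2$, and let $|\delta|\le e^{-T/5}$. The Cameron--Martin density for the shift by $\delta$ is $1+O(e^{-T/10})$ outside a set that is negligible under both measures. Therefore
\begin{equation}\label{eq:shift}
\E\Psi(U+\delta)=(1+\text{small})\,\E\Psi(U)+\text{negligible}.
\end{equation}

Couple $w$ with a sheet $V$ as in Lemma~\ref{lem:couple}. We call $w$ \emph{typical} if the conclusions of that lemma hold, the corner counts of $w$ vanish outside $\mathcal D$, and $|H_w-ab/n|\le T^3(1+\sqrt d)$ at every site.

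\begin{lemma}\label{lem:cost}
The permutation $w$ is typical except with small probability. For typical $w$ and any $R$:
\begin{enumerate}
\item[(a)] adding sites outside $\mathcal D$ to $R$ changes $F(R)$ by a small amount;
\item[(b)] adding any subset of a unit square changes $F(R)$ by at most $T^C$.
\end{enumerate}
In particular $F(R)\ge-L^3$.
\end{lemma}

\begin{proof}
The corner rectangles of the sites outside $\mathcal D$ are covered by $O(L)$ rectangles of expected count $O(e^{-T})$. So they are all empty except with small probability. Applied to $\pi$, this and Theorem~\ref{thm:jll} give (a).

Next, let $u\ge T^2$, and consider all rectangles contained in the corner rectangle of a site with $d\le e^{11T}$. Apply Bernstein's inequality for hypergeometric variables to a net of $e^{CT}$ such rectangles. Except with probability $Ce^{-cu}$, every rectangle in the family satisfies
\begin{equation}\label{eq:disc}
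|\text{count}-\text{mean}|\le u\,(1+\sqrt{\text{mean}}).
\end{equation}
At deep sites we use Lemma~\ref{lem:couple} and the bound $|V|\le T^2$, which fails with small probability. This proves the first assertion.

For (b), divide the square into $T^{C}$ squares of side at most $T^{-60}$, each within one quadrant. By Theorem~\ref{thm:jll} and (a), it suffices to show that $F(Q)\ge-T^C$ for each such square $Q$ that meets $\mathcal D$. Fix a site of $Q$.

\noindent\textbf{Case 1:} $d\ge T^{50}$. Stirling's formula gives $\Prob(\widehat H_\pi\ge3T^3)\ge e^{-CT^6}$ at this site. Except with probability $Ce^{-cT^7}$, the function $H_\pi-ab/n$ varies by at most $\sqrt d$ on $Q$. This follows from Lemma~\ref{lem:couple} if $Q$ is deep, and from \eqref{eq:disc} with $u=T^7$ otherwise. Since $\widehat H_w\le2T^3$ on $Q$, we get $F(Q)\ge-CT^6$.

\noindent\textbf{Case 2:} $d<T^{50}$. If the constraints bound the corner counts of $\pi$ from above, it suffices that these counts vanish, which has probability at least $e^{-CT^{50}}$. Otherwise, by symmetry, $Q$ lies in the lower left quadrant and its lower left site $(a,b)$ has $a\le b$. Put $k=\min(a,\lceil T^{51}\rceil)$. Then $H_w\le k$ on $Q$, because $Q$ contains only one column when $k=a$. Splitting the first $a$ columns into $k$ groups and asking for a value at most $b$ in each gives $\Prob(H_\pi(a,b)\ge k)\ge(ce^{-T}/k)^k$.
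\end{proof}

With $U$ independent of $V$, define
\[
\Gamma(R)=\log\Prob(U\ge V\text{ on }R\mid V).
\]
Sites are $Ce^{-10T}$-dense in a deep rectangle. So Lemma~\ref{lem:couple}, \eqref{eq:shift} and the bound $F\ge-L^3$ show that, for typical $w$ and every deep rectangle $R$ with sides at least $1$,
\begin{equation}\label{eq:FG}
F(R)=\Gamma(R)+\text{small}.
\end{equation}

\subsection{Cutting along a strip}
We need a correlation bound for convex perturbations of a Gaussian field, in the spirit of Helffer and Sj\"ostrand \cite{HS94}.

\begin{lemma}\label{lem:decay}
Let $p_v=(s_v,t_v)$ be finitely many points. Let each $\varphi_v$ be the logarithm of either the density or the distribution function of $N(0,\varepsilon^2)$, and put $G(z)=\log\E\exp\sum_v\varphi_v(U(p_v)-z_v)$. Then, for $u\ne v$,
\[
|\partial_u\partial_vG|\le\varepsilon^{-4}e^{-|s_u-s_v|/2}.
\]
\end{lemma}

\begin{proof}
We have $-\varepsilon^{-2}\le\varphi_v''\le0$, and $\partial_u\partial_vG$ is the covariance of $\varphi_u'$ and $\varphi_v'$ under the reweighted measure. Write $U(p_v)=e^{-s_v/2}\langle e_v,B(e^{s_v})\rangle$, where the $e_v$ are unit vectors and $B$ is a finite-dimensional Brownian motion.

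Under the reweighted measure, the values of $B$ at the successive times $e^{s_v}$ form a Markov chain. Its transition densities are proportional to $e^{-|y-x|^2/2\tau}h(y)$, with $h$ smooth and log-concave by Pr\'ekopa's theorem. The transitions from $x$ and $\tilde x$ can be coupled at distance at most $|x-\tilde x|$. Indeed, run the Langevin diffusions for the two laws from the same point with the same noise. Their distance $r$ satisfies $r'\le(|x-\tilde x|-r)/\tau$.

Suppose $s_u\le s_v$. It follows that the conditional expectation of $\varphi_v'$ given $B(e^{s_u})$ is $\varepsilon^{-2}e^{-s_v/2}$-Lipschitz, while $\varphi_u'$ is $\varepsilon^{-2}e^{-s_u/2}$-Lipschitz. Apply Cauchy--Schwarz and the Brascamp--Lieb inequality to the law of $B(e^{s_u})$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $w$ be typical, let $J$ be an interval, and let $s_1\le s_2<s_3\le s_4$ with $s_3-s_2\ge200T$. Then
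\[
F([s_1,s_4]\times J)+F([s_2,s_3]\times J)-F([s_1,s_3]\times J)-F([s_2,s_4]\times J)=O(T^C).
\]
The left side is small if $[s_2,s_3]\times J$ is deep or disjoint from $\mathcal D$. The same holds with the coordinates exchanged.
\end{lemma}

\begin{proof}
If the strip misses $\mathcal D$, then so does everything in $\R\times J$ on one side of it, and Lemma~\ref{lem:cost}(a) applies. In general, choose $[s',s'']\subseteq[s_2,s_3]$ of length $100T$ on one side of $0$. Rotating both permutation matrices by a half turn if necessary, assume $s''\le0$. Put $h=L-|s'|-10T$.

From all four regions, delete the sites with $s\le s''$ and $|t|>h$. If $h<1$, delete all sites with $s\le s''$. The deleted sites in $\mathcal D$ lie in $O(T^2)$ unit squares, so this costs $O(T^C)$ by Lemma~\ref{lem:cost}. When $h<1$ the expression now vanishes. In the deep case $J\subseteq[-h,h]$, and we delete nothing. It remains to show that the expression is small when all constraints with $s\le s''$ have $|t|\le h$.

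Let $a',a''$ be the first and last columns in $[s',s'']$, and let $b_-\le b\le b_+$ be the rows with $|t|\le h$. Let $\pi'$ be the pattern of the first $a'$ entries of $\pi$, and $\pi''$ the pattern of the entries after position $a''$. These patterns are uniform, independent of each other, and independent of $H_\pi$ on the columns from $a'$ to $a''$. Moreover
\[
H_\pi(a,b)=\begin{cases}H_{\pi'}\bigl(a,H_\pi(a',b)\bigr),&a\le a',\\
H_\pi(a'',b)+H_{\pi''}\bigl(a-a'',\,b-H_\pi(a'',b)\bigr),&a\ge a''.\end{cases}
\]
These expressions are nondecreasing in $H_\pi(a',b)$ and $H_\pi(a'',b)$, respectively.

Condition on $H_\pi$ on $[1,a'']\times[b_-,b_+]$. The values $\pi(1),\dots,\pi(a'')$ then meet $[1,b_-]$ and $(b_+,n]$ in independent uniform subsets, of sizes $H_\pi(a'',b_-)$ and $a''-H_\pi(a'',b_+)$. So the rest of column $a''$ is a nondecreasing function of these two heights and of independent randomness. Consequently each of our four probabilities has the form
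\[
B(f,g)=\E\bigl[f(\widehat H_\pi(a',\cdot))\,1_E\;g(\widehat H_\pi(a'',\cdot))\bigr].
\]
Here $E$ is the event that the remaining constraints in the columns from $a'$ to $a''$ hold, and $f,g$ are nondecreasing $[0,1]$-valued functions of the values in rows $b_-,\dots,b_+$. There are two choices of $f$ and two of $g$. Extend $f$ to all real vectors by taking its largest value at an attainable vector below the argument, or $0$ if there is none. Do the same for $g$.

Divide the deep rectangle $[s',s'']\times[-h,h]$ into at most $e^{3T}$ cells of side at most $e^{-T}$. In each cell that contains constrained sites, keep the constraint at only one of them. In the arguments of $f$ and $g$, use the value at one site throughout each cell. Finally, replace each value $\widehat H_\pi(p_v)$ that is still used by $U(p_v)+e^{-T}\xi_v$, with a new independent standard normal $\xi_v$ for each use.

The resulting integrand $\Psi(U,\xi)$ is nondecreasing in $U$. By Lemma~\ref{lem:couple}, except with negligible probability, the original integrand lies between $\Psi(U-e^{-T/5},\xi)$ and $\Psi(U+e^{-T/5},\xi)$. So \eqref{eq:shift} gives
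\[
B(f,g)=(1+\text{small})\iint f(x)g(y)\,e^{G(z+x+y)}\,dx\,dy+\text{negligible}.
\]
Here $G$ is as in Lemma~\ref{lem:decay} with $\varepsilon=e^{-T}$. The vector $z$ lists the thresholds $\widehat H_w(p_v)$, the vectors $x,y$ are the arguments of $f,g$, and the three are supported on disjoint sets of indices. At negligible cost, restrict the integral to $\|x\|_\infty,\|y\|_\infty\le e^T$. Lemma~\ref{lem:decay} then gives
\[
|G(z+x+y)-G(z+x)-G(z+y)+G(z)|\le Ce^{6T}e^{2T}e^{4T}e^{-50T}.
\]
Since $B(f,g)\ge e^{-L^3}$, we conclude that $B(f,g)$ is a function of $f$ times a function of $g$, up to a factor $1+\text{small}$. The lemma follows.
\end{proof}

\subsection{Reduction to local terms}
Choose a mesh $\ell$ with $L^{0.01}\le\ell\le L^{0.1}$, and write $L/\ell=M+\vartheta$ with $M$ an integer and $0\le\vartheta<1$. Put
\[
I_i^p=[i\ell,(i+p)\ell],\qquad
F_{ij}=\sum_{p,q\in\{1,2\}}(-1)^{p+q}F(I_i^p\times I_j^q).
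\]
Apply Lemma~\ref{lem:cut} across the vertical strips $I_i^1\times\R$, and then across the horizontal strips within each resulting slab. Only $O(M)$ of these cuts meet $\mathcal D$ without being deep. Hence, for typical $w$,
\begin{equation}\label{eq:local}
F(\R^2)=\sum_{|i|+|j|\le M+5}F_{ij}+O(MT^C).
\end{equation}
By Lemma~\ref{lem:cost}, $|F_{ij}|\le\ell^2T^C\le\ell^3/2$.

Let $\overline F=\max(F(\R^2),-L^3)$, which equals $F(\R^2)$ for typical $w$.

\begin{proposition}\label{prop:local}
There are variables $S,S'$ with $\|\overline F-S-S'\|_2=O(L^{0.995})$ and the following properties.
\begin{enumerate}
\item[(a)] $S=\sum_{|i|+|j|\le M-5}Y_{ij}$, where $(Y_{ij})$ is a stationary field whose law depends only on $\ell$. It satisfies $|Y_{ij}|\le\ell^3$, and its range of dependence is at most an absolute constant.
\item[(b)] $\Var S'=O(L\ell^5)$ and $\E S'=b(\ell,\vartheta)L+O(\ell^3)$ for some $b(\ell,\vartheta)=O(\ell^2)$.
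\end{enumerate}
\end{proposition}

\begin{proof}
We approximate the terms of \eqref{eq:local} and truncate each approximation to $[-\ell^3,\ell^3]$. Events of small probability then have no effect on the $L^2$ bound.

\noindent\textbf{Interior terms:} $|i|+|j|\le M-5$. The rectangles are deep, so \eqref{eq:FG} applies. The field
\[
V'(s,t)=V(s,t)-e^{-\ell/2}V(s-\ell,t)-e^{-\ell/2}V(s,t-\ell)+e^{-\ell}V(s-\ell,t-\ell)
\]
is stationary, and its covariance vanishes at distance $\ell$ or more in either coordinate. By \eqref{eq:shift}, using $V'$ in place of $V$ changes $\Gamma$ by a small amount. This defines $Y_{ij}$ and gives (a).

Among the remaining terms, only $O(1)$ have $\min(|i|,|j|)<100$. We discard them, with error $O(\ell^3)$.

\noindent\textbf{Boundary terms:} all the others. Measure rows and columns from the nearest corner of the matrix. The sites of $I_i^2\times I_j^2$ fill a rectangle $[a_1,a_2]\times[b_1,b_2]$. Attach to this term the \emph{window} $[0,A]\times[0,B]$, where $A=2a_2$ and $B=2b_2$. Then
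\[
AB/n\le Ce^{9\ell},\qquad a_1,b_1\ge e^{90\ell},\qquad A,B\le ne^{-90\ell}.
\]
Place each point of $w$ and of $\pi$ uniformly in its unit square of the matrix.

On the union of all windows, the points of $w$ agree with a Poisson process $\eta$ of intensity $1/n$, except with small probability. To see this, use \eqref{eq:chen}, forcing $w(a)=b$ by one transposition. This deletes two entries and creates one other, and each of them lies in the union with probability $O(e^{-90\ell})$. The expected number of points in the union is $O(Le^{9\ell})$.

For $\pi$ we need a comparison with small relative error, but only in one window. A configuration of $k$ points in distinct rows and columns has density
\[
n^ke^{AB/n}\,\frac{(n-A)!\,(n-B)!}{n!\,(n-A-B+k)!}
\]
with respect to a Poisson process $\zeta$ of intensity $1/n$. This is $1+\text{small}$ for $k\le e^{11\ell}$, and larger $k$ have negligible probability under both laws.

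Fix $\eta$ and one of the four rectangles $R$ in $F_{ij}$. Let $E_1$ be the event that the corner counts of $\zeta$ and $\eta$ satisfy the required inequalities at the sites of $R$. Let $E_2$ be the same event for all real points of $\widetilde R=\{(ne^{-|s|},ne^{-|t|}):(s,t)\in R\}$. List the abscissas of the points of $\zeta$ and $\eta$ in the window and of the vertical sides of $\widetilde R$. Call the configuration \emph{degenerate} if two of them are within $e^{-80\ell}a_1$ of each other, or if the analogous event occurs for ordinates. In a nondegenerate configuration all rows and columns are distinct, and $E_1$ and $E_2$ agree. Except with small probability, $\eta$ has at most $e^{11\ell}$ points in the window and is by itself nondegenerate; assume this.

Both $E_1$ and $E_2$ are monotone in the abscissa of any one point of $\zeta$. Neither is affected by moving that abscissa within $[0,a_1/2]$ or within $[3A/4,A]$. Given either event, the number of points and all other coordinates, the abscissa therefore has density at most $2/a_1$. The same holds for ordinates. So, given either event and $k\le e^{11\ell}$, degeneracy has probability $O(e^{22\ell-80\ell})$. Together with $F(R)\ge-L^3$, this shows that
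\[
F(R)=\log\Prob(E_2\mid\eta)+\text{small}.
\]

Except with small probability, $\eta$ has no point $(x,y)$ with $xy\le ne^{-\ell}$ in any window. Delete all such points from $\eta$, and let $S'$ be the sum of the resulting approximations. In a given quadrant, two windows whose indices $i$ differ by at least $30$ intersect only in the deleted region. Windows in different quadrants are disjoint. So the $O(M)$ summands have a dependency graph of bounded degree, and $\Var S'=O(M\ell^6)$.

The whole construction is invariant under $(x,y)\mapsto(\lambda x,y/\lambda)$. Hence the law of a summand depends only on its quadrant, on $\ell$, and on $L-(|i|+|j|)\ell$. Each of the ten values of $|i|+|j|-M$ occurs $L/\ell+O(1)$ times in each quadrant. This gives (b).
\end{proof}

\subsection{The proof of Theorem~\ref{thm:strong}}
Let $m(L)=\E\overline F$ and $s(L)=\sd\overline F$. The sum $S$ has $2(M-5)^2+2(M-5)+1$ terms. By stationarity, $\Var S=\sigma_\ell^2L^2+O(L\ell^5)$, where $\sigma_\ell^2=2\ell^{-2}\sum_{i,j}\operatorname{Cov}(Y_{00},Y_{ij})$. With $\kappa_\ell=-2\ell^{-2}\E Y_{00}$, Proposition~\ref{prop:local} yields
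\begin{equation}\label{eq:moments}
s(L)=\sigma_\ell L+O(L^{0.995}),\qquad
m(L)=-\kappa_\ell L^2-\beta_{\ell,\vartheta}L+O(L^{0.995}),\qquad \beta_{\ell,\vartheta}=O(\ell^2).
\end{equation}

\noindent\textbf{Convergence of the constants.} Apply \eqref{eq:moments} with one mesh to $L$ and to any $L'\in[L,3L]$. The two values of $s(L)/L$ differ by $O(L^{-0.005})$, and the two values of $m(L)/L^2$ differ by $O(L^{-0.8})$. These errors are summable along geometric sequences. So $s(L)/L$ tends to some $\sigma\ge0$, and $m(L)/L^2=-\kappa+O(L^{-0.8})$ for some $\kappa$.

Taking $L$ close to $\ell^{99}$ in \eqref{eq:moments} now shows that $\kappa_\ell=\kappa+O(\ell^{-79})$. Given $L'\in[3L/2,3L]$, choose $\ell\asymp L^{0.05}$ such that $(L'-L)/\ell$ is an integer. Then $L$ and $L'$ have the same $\vartheta$, and $(\kappa_\ell-\kappa)L^2=o(1)$. So the two values of $(m(L)+\kappa L^2)/L$ differ by $O(L^{-0.005})$. Therefore, for some $\beta$,
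\[
m(L)=-\kappa L^2-\beta L+o(L).
\]

\noindent\textbf{Positivity of $\sigma$.} Let $r=\ell\lfloor L/3\ell\rfloor$, and cut the deep square $[0,r]^2$ as in \eqref{eq:local}. This gives $(r/\ell-1)^2$ interior terms and $O(M)$ further terms along two sides, which are approximated in the same way using $V'$. Write $\Gamma_r=\Gamma([0,r]^2)$. Slepian's inequality and a shift on each unit square give $|\Gamma_r|\le Cr^2(1+\sup_{[0,r]^2}|V|)^2$, so atypical $w$ do not affect its first two moments. It follows that
\[
\E\Gamma_r=-(\kappa/2+o(1))r^2,\qquad\Var\Gamma_r=(\sigma^2/2+o(1))r^2.
\]

Let $\gamma_r(h)=\E\log\Prob(U\ge V+h\text{ on }[0,r]^2\mid V)$. This function is concave by Pr\'ekopa's theorem. Jensen's inequality and Theorem~\ref{thm:molchan} give $\gamma_r(0)\le-(\psi/2+o(1))r^2$. Slepian's inequality gives $\gamma_r(h)\ge\lceil r\rceil^2\gamma_1(h)$, and $\gamma_1(h)\to0$ as $h\to-\infty$. By concavity there is $c_0>0$ such that, for large $r$,
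\begin{equation}\label{eq:slope}
\gamma_r(h)\le\gamma_r(0)-c_0hr^2\qquad(h>0).
\end{equation}
The shift of $V$ by $h=1/r$ has a Cameron--Martin density that is bounded in $L^2$. By Cauchy--Schwarz, $c_0r\le\gamma_r(0)-\gamma_r(1/r)\le C\sd\Gamma_r$. Hence $\sigma>0$.

\noindent\textbf{The inequality $\kappa>\psi$.} The Cameron--Martin formula for $U$ and Cauchy--Schwarz give
\[
\gamma_r(h)+\gamma_r(-h)\ge2\gamma_r(0)-Ch^2r^2.
\]
The Cameron--Martin formula for $V$ and Jensen's inequality give
\[
\log\Prob(U\ge V\text{ on }[0,r]^2)\ge\gamma_r(-h)-Ch^2r^2.
\]
Combining these with \eqref{eq:slope} and Theorem~\ref{thm:molchan}, we obtain $-\psi/2\ge-\kappa/2+c_0h-Ch^2$ for every $h>0$. Taking $h$ close to $0$ gives $\kappa>\psi$.

\noindent\textbf{Normality.} Take $\ell=L^{0.1}$. Then $\sd S\sim\sigma L$, and $S$ is a sum of $O(M^2)$ terms bounded by $\ell^3$ with a dependency graph of bounded degree. Since $M^2\ell^9/L^3\to0$, it is asymptotically normal. By Proposition~\ref{prop:local}, $\sd(\overline F-S)=o(L)$. Finally, $\overline F=\log(\mathcal B(w)/n!)$ with probability tending to $1$, and $\E\overline F=-\kappa L^2-\beta L+o(L)$. This proves the theorem. \qed

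\end{document}
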